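# Pathwise uniqueness for obliquely reflected Brownian and stable motions in the quadrant

Claude

*Autonomous unpublished manuscript*

## 1. Problem and results

Let $Q=[0,\infty)^2$, with axes $\mathsf H=\{x_2=0\}$ and $\mathsf V=\{x_1=0\}$. Consider

$$X_t=x+B_t+RL_t\in Q,\qquad R=\begin{pmatrix}1&-a\\ b&1\end{pmatrix},\qquad a,b>0,\quad \beta=ab. \tag{1}$$

Each regulator $L^i$ is continuous, nondecreasing, starts at $0$, and increases only when $X^i=0$. Solutions are adapted to a filtration in which $B$ is a Lévy process. *Pathwise uniqueness* means that two solutions with the same $x$, $B$ and filtration coincide.

### Best previous results

Let $B$ be standard planar Brownian motion.

- Taylor and Williams [3] proved existence, and uniqueness of the law of $(B,X)$. Their theorem covers every nondegenerate covariance and every completely-$\mathcal S$ matrix, including all matrices in (1).
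- Pathwise uniqueness holds for $\beta<1$ [4,5] and for $\beta=1$ [6,8]. For $\beta>1$, Mandelbaum showed that some deterministic driving paths admit several solutions (see [6]).
- Bass and Burdzy [7] proved that pathwise uniqueness fails if $a>b$ and $\log\beta>\frac\pi2(a-b)$.

For $\beta>1$, [7] explicitly leaves two cases open: $a\le b$, and $a>b$ with $\log\beta\le\frac\pi2(a-b)$. The only uniqueness results from the corner with $\beta>1$ that I know concern a rank-one driver, whose solution never returns there [9,10].

### New results

Assume from now on that $\beta>1$. We allow two kinds of driver.

- **Brownian:** unit variances and correlation $-\cos\omega$, with $0<\omega<\pi$. Put $\kappa=2$. By Girsanov's theorem, adding a constant drift does not affect pathwise uniqueness.
- **Stable:** independent coordinates with $Ee^{-sB^i_t}=e^{ts^\kappa}$, where $1<\kappa<2$. Put $\omega=\pi/\kappa$.

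Define $\theta_1,\theta_2\in(-\pi/2,\pi/2)$, $\alpha$ and $\mu$ by

$$\tan\theta_1=\frac{a-\cos\omega}{\sin\omega},\quad \tan\theta_2=-\frac{b+\cos\omega}{\sin\omega},\quad \alpha=\frac{\theta_1+\theta_2}{\omega},\quad \mu=\omega(\tan\theta_1+\tan\theta_2).$$

Then $\alpha<1$, and $\mu$ has the sign of $\alpha$. Solutions exist and are unique in law (Proposition 6). From $x\neq0$ they hit the corner exactly when $\alpha>0$.

**Theorem 1.** Let $\alpha\le0$. Pathwise uniqueness holds from every $x\neq0$. From the corner it holds if and only if $\log\beta\le|\mu|$.

For $\alpha>0$, run solutions $X$ from $(1,0)$ and $Y$ from $0$ with the same driver, and merge them if they meet. Let

$$\varrho=\inf\{t:X_t=0,\ Y^2_t=0\},\qquad M=Y^1_\varrho\,\mathbf 1\{\varrho<\infty\}.$$

Thus $M$ is the gap when the two particles have exchanged roles. Its law is well defined (Section 6).

**Theorem 2.** Let $\alpha>0$. The following are equivalent.

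1. Pathwise uniqueness holds from some, or equivalently every, starting point.
2. $E M^\alpha\le1$.
3. For the pair above, $\sup_{r>0}r^\alpha P(\sup_t|X_t-Y_t|>r)<\infty$.

**Theorem 3.** Let $\alpha>0$.

(a) Pathwise uniqueness holds if $\beta\cos\theta_1\cos\theta_2\le\cos^2\frac{\theta_1-\theta_2}2$.

(b) The set of $(a,b)$ for which it fails is open, and contains all points with $\log\beta\ge\mu$.

Whenever pathwise uniqueness fails, there is no strong solution. For standard Brownian motion the theorems give:

| Parameters ($ab>1$) | Pathwise uniqueness |
|---|---|
| $a\le b$, start at the corner | if and only if $\log ab\le\frac\pi2(b-a)$ |
| $a>b$ | if and only if $EM^\alpha\le1$ |
| $a>b$ and $8ab(ab-1)\le(a-b)^2$ | holds |
| $a>b$, in a neighbourhood of $\{\log ab\ge\frac\pi2(a-b)\}$ | fails |

The third row includes every $a$ when $b\le1/\sqrt8$, so uniqueness can hold with $\beta$ arbitrarily large. It also includes $\theta_1=7\pi/16$, $\theta_2=-\pi/8$, the example given in [7] of a case outside its theorem. The last row shows that the condition of [7] is not sharp.

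Theorem 2 is exact and includes the critical case, but I have no closed formula for $EM^\alpha$. Between the regions of Theorem 3, the answer is given only by that criterion.

### Method

We start from the method of Ivanovs and Boxma [1], which builds on [2]. They restrict a kernel equation to the zero set of its kernel, parametrized by the inverse Laplace exponents $s_1=\Phi_1(w)$, $s_2=\Phi_2(-w)$. They then apply Wiener–Hopf factorization and Liouville's theorem.

Here that method gives uniqueness in law for stable drivers. The same parametrization turns the successive axis visits into an explicit random walk. We compare this walk with the amplification of small gaps by $\beta$ per round trip, the mechanism used in [7].

## 2. Preliminaries

Positive constants $c,C$ may depend on $a,b$ and the driver. Scaling space by $r$ scales time by $r^\kappa$. Both drivers have no negative jumps and satisfy $E\sup_{t\le1}|B_t|<\infty$. Both have the standard *support property*: they follow any piecewise linear path to any accuracy with positive probability.

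Skorokhod's one-dimensional formula gives

$$X^2_t\ge \hat B_t:=B^2_t-\inf_{s\le t}B^2_s,\qquad |L_t|\le C\max_i\sup_{s\le t}(x_i+B^i_s)^-. \tag{2}$$

Hence $X_t\neq0$ almost surely for fixed $t>0$, and $X$ never jumps from the corner. Also, $X$ leaves the ball of radius $r$ in mean time at most $Cr^\kappa$.

Until the corner hitting time $T$, a solution is obtained by successive half-plane reflections, so it is a function of $B$.

We call solutions with a common driver *particles*. One-dimensional comparison gives:

$$\text{if }X^2_0\le Y^2_0,\text{ then }X^2\le Y^2\text{ as long as }X\text{ avoids }\mathsf V. \tag{3}$$

Write $D=X-Y=R\ell$, so that $d\ell=dL^X-dL^Y$. A pair is *horizontal* when $D^2=0$. The next proof uses Mandelbaum's differential inequalities.

**Lemma 4.** If one particle avoids one axis during $(s,t)$, then $\sup_{[s,t]}|D|\le C_0|D_s|$. Consequently, if $D_0^2=0$, then

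$$|D_t|\le C_0\sup\{|D_s|:s\le t,\ D^2_s=0\}. \tag{4}$$

*Proof.* The function $\ell^i$ cannot increase while $D^i>0$. Since $D^1=\ell^1-a\ell^2$ and $D^2=b\ell^1+\ell^2$, the suprema over $[s,t]$ satisfy

$$\sup\ell^1\le\ell^1_s\vee a\sup\ell^2,\qquad \sup\ell^2\le\ell^2_s\vee b\sup(-\ell^1).$$

The same holds for $-\ell$, and these four inequalities form a cycle. If one regulator is constant, one of the four suprema equals its initial value, which bounds all four.

For (4), note that the upper particle avoids $\mathsf H$ while $D^2\ne0$. ∎

The following compactness argument is standard; compare [11].

**Lemma 5.** Let $X^n,Y^n$ solve (1) with starting points tending to $x,y$, matrices $R_n\to R$, and drivers $B+A^n$, $B+\tilde A^n$. Suppose that $A^n,\tilde A^n$ are adapted and tend to $0$ locally uniformly in probability.

Then $(B,L^{X^n},L^{Y^n})$ is tight, and every limit gives a pair of solutions of (1). If $x=y$ and pathwise uniqueness holds, then $X^n-Y^n\to0$ locally uniformly in probability.

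*Proof.* Apply (2) on short intervals. Since $B$ has no negative jumps, the regulators are tight in the space of continuous paths. Skorokhod's formulas pass to the limit, and so does independence of future increments of $B$ from the past. ∎

## 3. The kernel method

**Proposition 6.** Equation (1) has a solution, and the law of $(B,X)$ is unique.

*Proof.* If the term $aL^2$ is delayed by $1/n$, the equation can be solved recursively. Lemma 5 then gives existence. Brownian uniqueness is [3], so let $B$ be stable and put $\psi(s)=s_1^\kappa+s_2^\kappa$.

For $\lambda>0$ and $\operatorname{Re}s_i\ge0$, define

$$F(s)=E\!\int_0^\infty e^{-\lambda t-s\cdot X_t}dt,\qquad F_i=E\!\int_0^\infty e^{-\lambda t-s\cdot X_t}dL^i_t.$$

By (2), $F_1=F_1(s_2)$ and $F_2=F_2(s_1)$ are bounded and analytic in the right half-plane. Itô's formula gives the kernel equation

$$(\psi(s)-\lambda)F+e^{-s\cdot x}=(s_1+bs_2)F_1(s_2)+(s_2-as_1)F_2(s_1).$$

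Let tildes denote differences between the transforms of two solutions. Substitute $s_1=w^{1/\kappa}$ and $s_2=(\lambda-w)^{1/\kappa}$. With $u=s_2/s_1$ we get

$$\tilde F_1(s_2)=-G(w)\tilde F_2(s_1),\qquad G=\frac{u-a}{1+bu}.$$

Work in a strip $0<\operatorname{Re}w<c$ so narrow that $u>a$ at its real points. There $G>0$ for real $w$. For nonreal $w$, $\operatorname{Im}G$ has the sign opposite to that of $\operatorname{Im}w$. Thus $\log G$ is analytic in the strip, and for some $\chi\in(0,1)$,

$$\log G=\text{const}\mp i\pi\chi+O(1/|w|)\qquad(\operatorname{Im}w\to\pm\infty).$$

Cauchy's formula gives a factorization

$$G=\left(\frac{\lambda-w}{w}\right)^{\chi}e^{g_++g_-},$$

where $g_+$ and $g_-$ are bounded and analytic in overlapping right and left half-planes. Hence

$$(\lambda-w)^{-\chi}e^{-g_-}\tilde F_1(s_2)=-w^{-\chi}e^{g_+}\tilde F_2(s_1)$$

defines an entire function vanishing at infinity. By Liouville's theorem $\tilde F_1=\tilde F_2=0$, and so $\tilde F=0$.

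The one-time marginals are therefore unique for every starting point. Conditioned on its past, a solution is again a solution, so the law of $X$ is unique. Finally, $B$ is the compensated sum of the jumps of $X$. ∎

Let $\mathcal K(x,B)$ be the conditional law of $X$ given $B$. By sampling from it, as in the Yamada–Watanabe construction, we can add a new particle at any stopping time and position.

Pathwise uniqueness and strong existence are each equivalent to $\mathcal K(x,B)$ being a point mass. This holds exactly when two solutions that are conditionally independent given $B$ coincide.

Write $z(x)=x_1+e^{i\omega}x_2=re^{i\theta}$. The open interval

$$J=\{q:|q\omega-\theta_i|<\pi/2,\ i=1,2\}$$

contains $0$ and $\alpha$, and lies in $(-\infty,1)$.

**Lemma 7.** Let $x\ne0$ and $q\in J$. The hitting time $\sigma$ of either axis is finite and less than $T$, and $E_x\sup_{t\le\sigma}|X_t|^q\le C_q|x|^q$. Moreover,

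$$f_1(x):=E_x|X_{\sigma_{\mathsf V}}|^q=r^q\frac{\cos(q\theta-\theta_1)}{\cos(q\omega-\theta_1)},\qquad f_2(x):=E_x|X_{\sigma_{\mathsf H}}|^q=r^q\frac{\cos(q(\omega-\theta)-\theta_2)}{\cos(q\omega-\theta_2)}.$$

For Brownian motion these are the classical wedge functions of [12]. The correspondence between stable pairs and the angle $\pi/\kappa$ also appears in [13].

*Proof.* The Laplace exponent of $B$ vanishes at $s=u(e^{-i\omega/2},e^{i\omega/2})$, $u>0$. In the stable case this is the preceding substitution with $\lambda=0$ and $w$ imaginary.

So the generator annihilates $\exp(-ue^{-i\omega/2}z)$. Integrate against $u^{-q-1}du$, first subtracting $1$ if $q>0$. This shows that it annihilates $z^q$.

Since $z(-a,1)\in ie^{i\theta_1}\mathbb R$, the derivative of $\operatorname{Re}(e^{-i\theta_1}z^q)$ in the reflection direction vanishes on $\mathsf H$. This function is comparable to $|x|^q$, and along $X$ it is a positive local martingale until $\sigma_{\mathsf V}$.

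The maximal inequality, for exponents of both signs, shows that $X$ stays away from $0$ and infinity until then. By (2), $\sigma_{\mathsf V}<\infty$. Using an exponent in $J$ slightly beyond $q$ gives the moment bound and justifies optional stopping. The other axis is symmetric. ∎

Start $X$ on an axis, away from the corner. Let $0=\sigma_0<\sigma_1<\cdots$ be its alternating visits to the axes, and put $\xi_n=|X_{\sigma_n}|$. Call $[\sigma_n,\sigma_{n+1}]$ *step $n$*.

The rescaled steps are independent, with laws of period two. Lemma 7 gives

$$E(\xi_{n+2}/\xi_n)^q=\phi(q):=\prod_{i=1}^2\frac{\cos\theta_i}{\cos(q\omega-\theta_i)},$$

$$\phi(0)=\phi(\alpha)=1,\qquad \phi'(0)=-\mu,\qquad \phi'(\alpha)=\mu. \tag{5}$$

The ratio $\xi_2/\xi_0$ is unbounded, because $\phi$ blows up at the right end of $J$.

If $\alpha\le0$, then $\limsup\xi_n=\infty$. Hence $\sigma_n\to\infty$ and $T=\infty$. This proves the first assertion of Theorem 1.

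If $\alpha>0$, then $f_1$ and $f_2$ are proportional at $q=\alpha$. Let $h$ be this $f_2$, so that $h(x)\asymp|x|^\alpha$ and $h(d,0)=d^\alpha$. By (2), $h(X_{t\wedge T})$ is a true martingale. Therefore

$$P_x\Big(\sup_{t\le T}|X_t|\ge r\Big)\le C(|x|/r)^\alpha,$$

and $T<\infty$. Furthermore,

$$c(|x|\wedge1)^\alpha\le P_x(T>1)\le E_x[T\wedge1]\le C|x|^\alpha. \tag{6}$$

For the upper bound, multiply the last estimate by the mean exit time $Cr^\kappa$ and sum over dyadic $r\le1$. For the lower bound, Cramér's ruin estimate [14, Chapter XII] and (5) show that $\xi_n$ exceeds $1$ with probability at least $c(|x|\wedge1)^\alpha$. From there, survival for unit time has probability at least $c$.

## 4. Small gaps

In step $n$, call the axis containing $X_{\sigma_n}$ *current* and the other axis *next*. Given $0<v<1$, let $s$ be the first time in the step at which $X$ is within $v\xi_n$ of the next axis. The step is *$v$-clean* if:

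- the current regulator grows by at least $v\xi_n$ on $[\sigma_n,s]$;
- on $[s,\sigma_{n+1}]$, $X$ stays farther than $v\xi_n$ from the current axis.

This property is preserved when $v$ decreases. Let $U_n$ be the supremum of such $v$. It depends only on the rescaled step. For some $\delta>0$,

$$P(U_n\le v)\le Cv^\delta. \tag{7}$$

To prove this, note that one coordinate of $B$ falls by $A$ before the other falls by $1$ with probability at most $CA^{-1/2}$. This follows by comparing both passage times, which are $1/\kappa$-stable, with $A^{\kappa/2}$.

Now take $\xi_n=1$ and $v$ small. If the second condition fails, then either $|X_s|\le\sqrt v$, or after $s$ one coordinate falls by $\sqrt v/2$ before the other falls by $v$. Lemma 7 with $q<0$ bounds the former event. If only the first condition fails, one coordinate falls by $1/2$ before the other falls by $v$. This proves (7).

For a second particle $Y$ with $D_0\neq0$, put

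$$g_n=\beta^{n/2}|D_0|,\qquad Z_n=\xi_n/g_n,\qquad \tau=\min\{n:U_nZ_n\le C_1\}.$$

Let $m_n=\ell^1_{\sigma_n}$ if the current axis is $\mathsf H$, and $m_n=\ell^2_{\sigma_n}$ otherwise.

**Lemma 8.** For a suitable constant $C_1\ge4$, the following hold.

- For $n<\tau$, neither particle hits the corner in step $n$. Also $m_{n+1}=-bm_n$ or $m_{n+1}=am_n$, according as the current axis is $\mathsf H$ or $\mathsf V$.
- For $n\le\tau$, $|D_{\sigma_n}|\le Cg_n$.
- If $D_0$ is horizontal, then $|D_{\sigma_n}|\ge cg_n$ for $n\le\tau$, and $|D_t|\ge c|D_0|$ up to $\sigma_\tau$.

*Proof.* Suppose inductively that $|D_{\sigma_n}|\le C'g_n$ and $n<\tau$. Take $C_1\ge C_0C'$. By Lemma 4, the step is $v$-clean for some $v$ with $|D|<v\xi_n$ throughout.

Before $s$, neither particle touches the next axis, so the coordinate of $\ell$ defining $m_n$ is constant. By the first cleanness condition, both particles have touched the current axis by time $s$. So $D_s$ is parallel to that axis: $\ell^2_s=-b\ell^1_s$ for $\mathsf H$, and $\ell^1_s=a\ell^2_s$ for $\mathsf V$.

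After $s$, neither particle touches the current axis, so the other coordinate of $\ell$ is constant. This gives the recursion, and hence $|m_n|\asymp\beta^{n/2}|m_0|$.

Since $|D_s|=(1+\beta)|m_n|$, Lemma 4 closes the induction with $C'$ independent of $C_1$. Finally, throughout the step one coordinate of $\ell$ equals $m_n$ or $m_{n+1}$. For horizontal $D_0$ we have $|m_0|\asymp|D_0|$, which gives the lower bounds. ∎

A nondegenerate random walk makes on average at most $C(1+j)$ visits to $[j,j+1]$ before entering $(-\infty,0]$, uniformly in its starting point. Indeed, its killed Green measure is a restricted convolution of the two ladder renewal measures, each of which is bounded on unit intervals.

Apply this to the even and odd terms of $\log(Z_n/K)$. With $\nu=\min\{n:Z_n\le K\}$ and (7), we obtain

$$E\sum_{n<\nu}Z_n^{-p}\le C_pK^{-p}\quad(p>0),\qquad P(\tau<\nu)\le CK^{-\delta}. \tag{8}$$

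## 5. Proof of Theorem 1

### Uniqueness when $\log\beta\le-\mu$

Here $\mu<0$, and $\log Z_{2n}$ has nonnegative drift. We first show that, for each $K\ge1$,

$$E[\tau\wedge\nu]=\infty\quad\text{whenever }Z_0\text{ is large enough}. \tag{9}$$

Otherwise, Wald's identity at the stopping time $N=(\tau+1)\wedge\nu$ gives $E\log Z_N\ge\log Z_0-C$. On the other hand, (7), Cauchy–Schwarz and (8) give

$$E\log Z_N\le\log K+CE\sum_{n<\nu}(1+\log Z_n)Z_n^{-\delta/2}\le\log K+C.$$

These bounds are incompatible for large $Z_0$, which proves (9).

Let $X,Y$ start at $0$ and be conditionally independent given $B$. Their joint law is scale invariant, and neither returns to the corner.

Let $\Gamma$ be the set of times at which $X$ first reaches $\mathsf H$ after a positive-time visit to $\mathsf V$. It is discrete in $(0,\infty)$ and unbounded. By scaling, it accumulates at $0$.

Write $t^+$ for the successor of $t\in\Gamma$. Let $W(t)=(W_0,W_1,\dots)$ list the values of $|D|/|X|$ at $t,t^+,\dots$. Define

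$$\Pi(A)=E\sum_{t\in\Gamma}\mathbf 1\{0\le\log|X_t|<1\}\,\mathbf 1\{W(t)\in A\}.$$

This measure is finite, because $\log|X|$ along $\Gamma$ is a random walk with positive drift.

It is also shift invariant. To see this, insert $1=\int\mathbf 1\{u\le\log|X_{t^+}|<u+1\}\,du$, rescale by $e^{-u}$, and integrate over $u$. This replaces $X_t$ by $X_{t^+}$ in the first indicator.

By Kac's lemma, the return time to $\{W_0>\eta\}$ is $\Pi$-integrable over that set. However, given the past at any such $t\in\Gamma$, the return time has infinite mean. Indeed, by Lemma 4 and the unboundedness of $\xi_2/\xi_0$, $W_1$ is arbitrarily small with positive probability. Lemma 8 and (9), with $K$ large depending on $\eta$, then keep the ratio below $\eta$ for a time of infinite mean.

So $\Pi(W_0>\eta)=0$ for every $\eta>0$. By scaling, $D=0$ on $\Gamma$. Solutions are unique away from the corner, so $X=Y$.

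### Non-uniqueness when $\log\beta>-\mu$

Let $X^s$ start at $(s,0)$, where $s\in[\varepsilon,2\varepsilon]$. For this particle, let $N=\min\{n:\xi_n\ge1\}$.

By (5) and (7), there are small $p,\gamma>0$ with

$$\phi(p+\gamma)<\beta^p,\qquad E\big[U_k^{-p}(\xi_{k+1}/\xi_k)^{p+\gamma}\big]<\infty.$$

Markov's inequality and the Green bound of Section 4 give

$$\begin{aligned}
P\big(\exists k<N:\ U_k\xi_k\beta^{(N-k)/2}\le\eta\big)
&\le\eta^p\sum_{k\ge0}\sum_{j\ge1}E\big[(U_k\xi_k\beta^{j/2})^{-p}\xi_{k+j}^{p+\gamma};\,k<N\big]\\
&\le C\eta^pE\sum_{k<N}\xi_k^\gamma\le C\eta^p.
\end{aligned}$$

The times $\sigma_N$ are tight, uniformly in $s\le1$. Indeed, by (2), $|X_t|$ is of order $t^{1/\kappa}$ at a large fixed time. By Lemma 7, with high probability $X$ then visits both axes within a bounded time and without entering the unit ball.

Call $s$ *good* if $\sigma_N\le t_0$ and $U_k\xi_k\beta^{(N-k)/2}>\eta$ for all $k<N$. Fix $\eta$ and $t_0$, independent of $\varepsilon$, so that each $s$ is good with probability at least $1/2$.

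For good $s$, let $I_s$ be the interval centred at $s$ with radius $\eta\beta^{-N/2}/C_1$. The condition for $k=0$ shows that $I_s\subset[\varepsilon/2,3\varepsilon]$.

For every $s'\in I_s$, the pair $(X^s,X^{s'})$ has $\tau\ge N$. By Lemma 8, one coordinate of $R^{-1}X^{s'}_{\sigma_N}$ is affine in $s'\in I_s$, with range of length at least $c\eta$. Hence, for any solution $X^0$ from the corner, the set

$$\mathcal E=\Big\{s'\in[\varepsilon/2,3\varepsilon]:\sup_{t\le t_0}|X^{s'}_t-X^0_t|\ge c'\eta\Big\}$$

fills at least half of $I_s$.

By Vitali's covering lemma, $|\mathcal E|$ is at least one tenth of the measure of the good set. So $E|\mathcal E|\ge\varepsilon/20$, and some deterministic $s'\le3\varepsilon$ satisfies $P(s'\in\mathcal E)\ge1/50$. Since $\varepsilon$ is arbitrary, Lemma 5 rules out pathwise uniqueness. ∎

## 6. Proof of Theorem 2

Let $\alpha>0$. Every solution reaches the corner and is unique until then. So pathwise uniqueness does not depend on the starting point.

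A *coalescing pair* is a pair of solutions that agree after their first meeting. Its law $P_{x,y}$ is unique, for the following reason. While one particle avoids the corner, it is a function of $B$, and Proposition 6 determines the joint law of $B$ and the other particle. When the first particle reaches the corner, exchange their roles. These exchanges can accumulate at a finite time only if $D$ vanishes there. Uniqueness gives scaling and the strong Markov property.

Call the states $((d,0),0)$ and $(0,(d,0))$, $d\ge0$, *basic*. These are the two *orientations*. Put

$$\Psi(x,y)=E_{x,y}\big[|D_\sigma|^\alpha;\ \sigma<\infty\big],$$

where $\sigma$ is the first time at which the state is basic.

**Lemma 9.**

(a) Suppose $|x-y|=1$ and $|x|+|y|\le K$. With probability at least $c_K$, the pair visits basic states of both orientations before time $C_K$, with $c_K\le|D|\le C_K$ meanwhile.

(b) From any horizontal state, with probability at least $c$, it visits both orientations before $|D|$ falls below $c|D_0|$.

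(c) If $\log\beta\ge\mu$, then $\Psi(x,y)\ge c(|x|+|y|)^\alpha$ for all horizontal states with $x\ne y$.

*Proof.* (a) We use the support property for a bounded number of moves. First drive both particles far into the interior. By (2), this changes $D$ arbitrarily little.

Driving both particles onto $\mathsf H$, far from $\mathsf V$, preserves $\ell^1$ and makes $D$ horizontal. Driving both onto $\mathsf V$ preserves $\ell^2$ and makes $D$ vertical. Begin with the move that preserves the larger $|\ell^i|$, and then alternate. Two moves multiply a horizontal gap by $-\beta$. So we obtain a horizontal gap of either prescribed sign, with $|D|\asymp1$ throughout.

Next drive the left particle straight towards the corner until it is very close. Again $D$ changes arbitrarily little. By (6) and scaling, with probability at least $1/2$ that particle hits the corner while $B$ moves by only a small fraction of the gap. The right particle avoids $\mathsf V$, so by (3) it is then on $\mathsf H$. Repeat for the other orientation.

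(b) Wait until one particle, say $X$, touches an axis. If it is at the corner, apply (a). Otherwise, $\log Z_{2n}$ has negative drift, so $\nu<\infty$. For large $K$, (8) gives $P(\nu\le\tau)\ge1/2$. On this event, Lemma 8 keeps $|D|\ge c|D_0|$ and gives $\xi_\nu\le CK|D_{\sigma_\nu}|$. Now apply (a).

(c) Tilt each step by its normalized factor $(\xi_{n+1}/\xi_n)^\alpha$, obtaining a law $\tilde P$. By Hölder's inequality, (7) and (8) persist with a smaller $\delta$. By (5), the drift of $\log Z_{2n}$ becomes $\mu-\log\beta\le0$, so $\nu$ is still finite. For $X$ starting on an axis, the proof of (b) gives

$$\Psi\ge cE[\xi_\nu^\alpha;\ \nu\le\tau]\ge c\,\xi_0^\alpha\,\tilde P(\nu\le\tau)\ge c\,\xi_0^\alpha.$$

Also $\Psi\ge c|D_0|^\alpha$ by (b). This proves (c) when a particle starts on an axis. In general, stop the martingale $h(X)+h(Y)$ at the first axis visit, using Lemma 7. ∎

### (1) implies (2)

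We prove a stronger statement. Start from $((1,0),0)$, and let $\sigma$ be any stopping time at which the state, if $\sigma<\infty$, is basic. Then pathwise uniqueness implies

$$E\big[|D_\sigma|^\alpha;\ \sigma<\infty\big]\le1. \tag{10}$$

Suppose (10) fails. From $(x,0)$ with $|x|=1$, use Lemma 9(a) to reach a basic state with $X=0$ and gap of order one. Then apply rescaled copies of the rule $\sigma$ a fixed large number of times. By monotone convergence, the resulting stopping time $\zeta'$ satisfies

$$E\big[(|D_{\zeta'}|\wedge K)^\alpha;\ \zeta'\le K\big]\ge2 \tag{11}$$

for some $K\geq 1$ independent of $x$.

Define a *block* to end at $\zeta=\zeta'$ if $\zeta'\le K$, and otherwise at the first corner visit of $X$ after time $K$. For initial gap $d\le1$, rescale this rule. A block ends with one particle at the corner, and lasts at least until $X$ first reaches the corner. By (2) and (6),

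$$E[\zeta\wedge1]\asymp d^\alpha. \tag{12}$$

Start both particles at $0$ and concatenate blocks. Before each block, if the gap is below $\varepsilon$, move the outer particle by $(\varepsilon,0)$; if both are at the corner, move either one. Let $t_n$ be the starting times of the blocks and $d_n\ge\varepsilon$ their initial gaps. Make no further moves after

$$N=\min\{n:t_n>1\text{ or }d_n>1/K\}.$$

Put $\Sigma=E\sum_{n<N}d_n^\alpha$. By (12),

$$cP(t_N>1)\le\Sigma\le C.$$

Thus $EN\le C\varepsilon^{-\alpha}$, and the added displacements have total mean at most $C\varepsilon^{1-\alpha}\to0$. By Lemma 5, $\sup_{t\le2}|D_t|\to0$ in probability. So $P(t_N>1)\to1$ and $\liminf\Sigma>0$.

But summing (11) over the blocks gives

$$2\Sigma\le E\sum_{1\le n\le N}(d_n\wedge1)^\alpha\mathbf 1\{t_n\le2\}\le\Sigma+E\Big(1\wedge\sup_{t\le2}|D_t|\Big)^\alpha.$$

Hence $\Sigma\to0$, a contradiction.

### (2) implies (3)

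Let $d_n$ be the gaps at successive basic states of alternating orientation, with $d_n=0$ if no such state occurs. They are products of independent copies of $M$. So $d_n^\alpha$ is a supermartingale, and $P(\sup_nd_n\ge r)\le r^{-\alpha}$.

If $\sup|D|>r$, then by (4) the pair reaches a horizontal state with gap at least $r/C_0$. From the first such state, Lemma 9(b) produces some $d_n\ge cr$ with probability at least $c$. Therefore

$$P(\sup|D|>r)\le Cr^{-\alpha}. \tag{13}$$

### (3) implies (1)

**Step 1: arbitrary starting points.** We show that

$$P_{x,y}(\sup|D|>u)\le C\big((|x|+|y|)/u\big)^\alpha. \tag{14}$$

Let $p(r)=\sup_{|x|\le r}P_{x,0}(\sup|D|>1)$. Inserting a third particle at $0$ shows that $P_{x,y}(\sup|D|>1)\le2p(2r)$ whenever $|x|,|y|\le r$. It therefore suffices to prove $p(r)\le Cr^\alpha$.

Let $|x|\le r\le1/C_0$, let $X,Y$ start from $x,0$, and let $\sigma$ be the first visit of $X$ to $\mathsf H$. Until $\sigma$, Lemma 4 gives $|D|\le C_0r\le1$. Construct the following chain:

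- $W$ starts at $(Kr,0)$ at time $0$ and coalesces with $Y$;
- $O$ starts at $0$ at time $\sigma$ and coalesces with $W$;
- after $\sigma$, $X$ coalesces with $O$.

Up to their first meeting, $(X,Y)$ has law $P_{x,0}$.

Let $A$ be the event that $W$ avoids $\mathsf V$ until $\sigma$. On $A$, (3) gives $W_\sigma\in\mathsf H$, so all three links start in basic states. By Lemmas 4 and 7, their initial gaps have $\alpha$-th moments at most $C_Kr^\alpha$.

On $A$, apply condition 3 to each link. On $A^c$, use the Markov property at $\sigma$. With $S=2C_0+2|X_\sigma|/r\ge1$, this gives

$$p(r)\le C_Kr^\alpha+2\sup_{|x|\le r}E[p(rS);A^c].$$

After increasing $C_K$, this also holds for $r>1/C_0$.

By Lemma 7, $S^\alpha$ is uniformly integrable and $\sigma/r^\kappa$ is tight. So we can fix $K$ with $E[S^\alpha;A^c]\le1/4$, uniformly in $x$ and $r$.

For $\eta>0$, the number $N_\eta=\sup_rp(r)/(r^\alpha+\eta)$ is finite and satisfies $N_\eta\le C_K+N_\eta/2$. Letting $\eta\downarrow0$ proves (14).

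**Step 2: regeneration.** Let $\mathbb Q_{x,y}$ be the law of two solutions that are conditionally independent given $B$. This family is Markov at deterministic times. Indeed, given $B$ and both pasts at time $t$, the futures have law $\mathcal K(X_t,B')\otimes\mathcal K(Y_t,B')$, where $B'=B_{t+\cdot}-B_t$ is independent of the past.

By (14), $\mathcal K(x,B)$ and $\mathcal K(0,B)$ can be coupled with uniform distance tending to zero in probability as $x\to0$. Hence $\mathbb Q_{x,y}\to\mathbb Q_{0,0}$ as $(x,y)\to(0,0)$. Approximating stopping times from above shows that the pair restarts with law $\mathbb Q_{0,0}$ at any stopping time when $X=Y=0$.

**Step 3: counting long excursions.** Work under $\mathbb Q_{0,0}$, and suppose that $P(\sup_{t\le1}|D_t|>u)>0$ for some $u>0$. For $r\le1$, put $s_0=0$ and

$$s_{k+1}=\inf\{t\ge s_k+r^\kappa:X_t=Y_t=0\},\qquad n_r=\sum_kP(s_k\le1).$$

After time $s_k+r^\kappa$, particles that meet stay together until $s_{k+1}$. By (2) and (14), each interval $[s_k,s_{k+1}]$ contains a gap exceeding $u$ with conditional probability at most $C(r/u)^\alpha$. Consequently,

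$$n_rr^\alpha\ge c\qquad(0<r\le1). \tag{15}$$

By (4) and Lemma 9(b), with positive probability there is a time at which $Y=0\ne X$. Let $\gamma(t)$ be the last corner visit of $Y$ before $t$. Since $D$ is continuous, $P(D_{\gamma(t)}\ne0)>0$ for some rational $t$. By scaling, there is $K\ge1$ such that the event

$$r/K\le|D_{\gamma(r^\kappa)}|\le Kr,\qquad |Y_{r^\kappa}|\ge r/K$$

has a positive probability independent of $r$. On this event, by (6), $Y$ avoids the corner for one more unit of time with probability at least $cr^\alpha$.

Let $A_r$ be the event that $Y$ has an excursion from the corner of length greater than $1$, starting at a time $\gamma\le2$ with $r/K\le|D_\gamma|\le Kr$. Apply the preceding estimate after each $s_k\le1$. The resulting events are disjoint, because each forces $s_{k+1}>1$. By (15),

$$P(A_r)\ge cr^\alpha n_r\ge c'.$$

For $r=(2K^2)^{-j}$, $j\ge1$, the ranges $[r/K,Kr]$ are disjoint. At most two excursions longer than $1$ can start in $[0,2]$. So these probabilities sum to at most $2$, a contradiction.

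Thus $X=Y$ on $[0,1]$, and by scaling for all time. ∎

## 7. Proof of Theorem 3

### (a) A metric that contracts in expectation

Take $q=\alpha/2$. The hypothesis says that $\beta\phi(q)\le1$. With $f_1,f_2$ from Lemma 7, define

$$w_1=f_1,\qquad w_2=a f_1(1,0)\,f_2.$$

Both are comparable to $|x|^q$, and

$$w_2=aw_1\ \text{ on }\mathsf H,\qquad bw_2\le w_1\ \text{ on }\mathsf V. \tag{16}$$

Also, $w_1$ increases with $x_2$. Its derivative has the sign of $\cos((q-1)\theta+\omega-\theta_1)$, and this angle lies in $(-\pi/2,\pi/2)$ at both $\theta=0$ and $\theta=\omega$.

A *staircase* is a path in $Q$ made of finitely many axis-parallel segments. Give it the length $\int w_1|dx_1|+w_2|dx_2|$, and let $\rho(x,y)$ be the infimum of lengths from $x$ to $y$. Then $\rho$ is a continuous metric, and $\rho(x,y)\le C|x-y|(|x|+|y|)^q$. We prove that any two solutions satisfy

$$E\rho(X_t,Y_t)\le\rho(x,y), \tag{17}$$

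which implies pathwise uniqueness.

Put $c_0=1/(2+2a)$. Let $\zeta$ be the minimum of $\varepsilon^\kappa$ and the first time a coordinate of $B$ reaches $-c_0\varepsilon$. Write $I_i=-\inf_{t\le\zeta}B^i_t$.

A solution starting outside the box $[0,\varepsilon)^2$ touches at most one axis by time $\zeta$. Its position at that time is

$$\Phi(x)=x+B_\zeta+(1,b)(I_1-x_1)^++(-a,1)(I_2-x_2)^+.$$

This map sends staircases outside the box to staircases.

A horizontal length element at $x$ is unchanged unless its particle hits $\mathsf V$. In that case it becomes vertical and is multiplied by $b$. Its weight is therefore $w_1(X_t)$ before the hit and $bw_2(X_t)$ afterwards. Both pieces are martingales by Lemma 7, and the switch does not increase the weight, by (16). Vertical elements are treated in the same way. By Fubini's theorem, $\Phi$ does not increase expected length.

We deduce that, for all $x,y$,

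$$E\rho(X_\zeta,Y_\zeta)\le\rho(x,y)+C\varepsilon^{1+q}\mathbf 1\{x_2\wedge y_2<\varepsilon\}. \tag{18}$$

If $x_2\wedge y_2\ge\varepsilon$, project a nearly shortest staircase upward onto $\{x_2\ge\varepsilon\}$. By monotonicity of $w_1$, this does not lengthen it. Then apply $\Phi$.

Otherwise, if the staircase enters the box, replace the part between its first and last visits by a path along the top and right sides. This costs at most $C\varepsilon^{1+q}$. An endpoint inside the box is moved by $O(\varepsilon)$. By (2), reconnecting it to its particle at time $\zeta$ has expected cost at most $C\varepsilon E(\varepsilon+|B_\zeta|)^q\le C\varepsilon^{1+q}$. This proves (18).

Iterate (18) along successive copies $\zeta_k$ of this stopping rule, until time $t$ is passed. By (2), an error occurs only when $\hat B_{\zeta_k}<\varepsilon$.

From each such time, with probability at least $c$, the running minimum of $B^2$ drops by $\varepsilon$ within the next $\lceil2/c_0\rceil$ iterations. This running minimum is integrable on bounded time intervals. So the expected number of errors is at most $C_t/\varepsilon$, and their total is at most $C_t\varepsilon^q$.

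Let $\varepsilon\downarrow0$. Right-continuity and Fatou's lemma give (17). ∎

### (b) Failure when $\log\beta\ge\mu$

Consider the coalescing pair from $((1,0),0)$.

*The first meeting can occur only at the corner.* A particle started on an axis immediately increases that axis's regulator. Otherwise $B^1_t$, or $B^2_t-b\inf_{s\le t}B^1_s$, would stay nonnegative initially. Scaling, the support property and Blumenthal's zero–one law exclude this.

Suppose the first meeting occurs elsewhere. Then some $\ell^i$ vanishes on an interval ending at the meeting time. Let $s$ be the left end of the maximal such interval. Both coordinates of $\ell_0$ are nonzero, so $s>0$.

Since $\ell^i_s=0$ and $D_s\neq0$, we have $D^i_s\ne0$. Near $s$, only one particle can therefore touch $\{x_i=0\}$, and $\ell^i$ is monotone. So $s$ is the first zero of $\ell^i$ after some rational time. These countably many times are predictable, so $B$ does not jump at them, and that particle is on the axis at time $s$. Its regulator increases immediately, a contradiction.

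*Violation of (10).* Let $S=h(X)+h(Y)$. Since $h\ge0=h(0)$, the martingale property up to the corner makes $S$ a submartingale.

Let $\eta_0$ be the minimum of $1$ and the first time a coordinate of $B$ reaches $-c$. By (2), for small $c$ the particles cannot meet by $\eta_0$. Also $ES_{\eta_0}>1$, since $P(Y_{\eta_0}\neq0)>0$.

Let $\sigma$ be the first basic time from $\eta_0$ on, and put $\Xi=|D_\sigma|^\alpha\mathbf 1\{\sigma<\infty\}$. For $n\ge1$, let $\eta_n$ be the first horizontal time from $n$ on. The upper particle avoids $\mathsf H$ on $[n,\eta_n)$. By Lemmas 4 and 7, $\eta_n$ is finite and $\sup_{t\le\eta_n}S_t$ is integrable.

On $\{\eta_n<\sigma\}$ the particles have not met, because $(0,0)$ is basic. There Lemma 9(c) gives $S_{\eta_n}\le CE[\Xi\mid\mathcal F_{\eta_n}]$. Optional stopping yields

$$1<ES_{\eta_0}\le ES_{\eta_n\wedge\sigma}\le E\Xi+CE[\Xi;\ \sigma>\eta_n].$$

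If $E\Xi<\infty$, the last term tends to zero. In either case $E\Xi>1$, so (10) fails.

*Openness.* Suppose uniqueness holds for parameters $(a_n,b_n)\to(a,b)$, where the limit has $\alpha>0$ and $\beta>1$.

The constant in (13) is locally uniform in the parameters. This is clear for Lemmas 4, 7 and 8, for (7), and for the moves in Lemma 9(a). In (8), the expected number of visits to a unit interval is at most $C\sum_k\phi(\alpha/2)^k$, which is locally bounded.

So (13) holds with exponents $\alpha_n\to\alpha$ and a common constant. By Lemma 5, a subsequence of the pairs converges to a pair of solutions for $(a,b)$. The event $\{\sup|D|>r\}$ is open in the local uniform topology, so this limit satisfies (13). Merging the particles at their first meeting can only reduce the supremum. Theorem 2 now gives uniqueness at $(a,b)$. ∎

**Remark (the other planar matrices).** For Brownian drivers, the only remaining completely-$\mathcal S$ case has both off-diagonal entries positive. Skorokhod's formulas then read $L^1=\Lambda_1(L^2)$ and $L^2=\Lambda_2(L^1)$, with both maps order-reversing. The iterates $(\Lambda_2\Lambda_1)^n(0)$ are adapted, increasing and locally equicontinuous, so they converge to a strong solution. By [3], pathwise uniqueness holds. Theorems 1 and 2 thus complete a necessary and sufficient criterion for every nondegenerate semimartingale reflecting Brownian motion in the quadrant.
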